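\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\mathcal{N}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\pairs}{\mathcal{I}}
\newcommand{\routes}{\mathcal{P}}
\newcommand{\costs}{\mathcal{C}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Opt}{Opt}
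\DeclareMathOperator{\PoA}{PoA}

\begin{document}

\title[Which costs make selfish routing harmless?]
{Which costs make selfish routing harmless?\\
A characterization for light and heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classes of cost functions for which the price of anarchy of every nonatomic routing game tends to $1$ in light or in heavy traffic. The costs are only assumed to be continuous, nondecreasing and positive near the limit, and the demands of the origin-destination pairs may vary in any way. We first show that the largest asymptotic price of anarchy that a class permits is approached on fixed two-link networks. We then give three conditions on the costs which together are necessary and sufficient for this value to be $1$. They hold for all regularly varying costs, a case known before in heavy traffic. They also hold for all costs built from exponentials, logarithms and algebraic operations, however fast these grow. For polynomials of degree at most $D$ and total demand $M$, we find the optimal rates that are valid for all demand patterns: $M^{1/(D-1)}$ in light traffic and $M^{-1/D^{2}}$ in heavy traffic.
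\end{abstract}

\maketitle

\begin{center}
\small
``\emph{That which is common to the greatest number has the least care bestowed upon it.}''
\begin{flushright}
Aristotle, \emph{Politics}
\end{flushright}
\end{center}

\section{Introduction}

A driver who joins a crowded road slows down everyone else on it, and takes no account of this when choosing a route. A city that is considering tolls or route guidance therefore needs to know how much delay is due to uncoordinated choices. The usual measure is the \emph{price of anarchy} (PoA) of \citet{KP}, the total delay at equilibrium divided by the least possible total delay. Its worst case is $4/3$ for affine costs \citep{RT} and has order $D/\log D$ for polynomials of degree $D$ \citep{Rou}.

A fixed network is seldom near this worst case. Computations on city networks give a PoA close to $1$ when the total demand $M$ is very small or very large \citep{YGJ,OCW}. \citet{CCMS} explained this by proving that the PoA tends to $1$ as $M\to0$ or $M\to\infty$ under two hypotheses. The costs must be comparable with a regularly varying benchmark, and the origin-destination (O/D) pairs that match the benchmark must carry a non-vanishing share of the demand. They also found smooth convex costs for which convergence fails. In heavy traffic, \citet{WMCX} later obtained convergence for arbitrary regularly varying costs and arbitrary demands.

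These conditions are only sufficient. They also leave out networks with exponential delay functions, which have long been used in transportation \citep{Bra}. Four questions remain.
\begin{enumerate}
\item[\emph{a})] Can a large network, whose demands vary at unrelated speeds, be asymptotically worse than two parallel links?
\item[\emph{b})] For exactly which costs does the PoA always tend to $1$?
\item[\emph{c})] Is this so for the familiar costs that are not regularly varying?
\item[\emph{d})] How fast is the convergence if nothing is known about the demand pattern?
\end{enumerate}

\subsection{Our contributions}

The answer to the first question is no. For every class of costs and in both traffic limits, the supremum of the asymptotic PoA over all networks equals its supremum over two-link networks (Theorem~\ref{thm:two}). This requires no smoothness, convexity or growth condition, and it holds whether or not the supremum is $1$.

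Our main result, Theorem~\ref{thm:main}, answers the second question. The PoA tends to $1$ on all networks over a class if and only if three conditions hold. Each cost must be locally a power, with an exponent that may drift or diverge. Two costs must have the same exponent wherever their loads and values are comparable. Finally, a much narrower link must be unable to relieve a steep one. The last condition is automatic when $c(2x)=O(c(x))$.

The conditions are easy to check for regularly varying costs. This recovers the theorem of \citet{WMCX} and proves its light traffic counterpart. A variant contains the main theorem of \citet{CCMS} (Proposition~\ref{prop:relevant}). We also check the conditions for all costs definable in an o-minimal expansion of the real exponential field (Theorem~\ref{thm:tame}). In particular:
\begin{quote}
\itshape
If the costs are positive and are given by formulas involving only algebraic operations, exponentials and logarithms, then the price of anarchy tends to $1$ in light and in heavy traffic, for every network and every demand pattern.
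\end{quote}
For polynomial costs we answer the last question with optimal exponents (Theorems~\ref{thm:light} and~\ref{thm:heavy}).

\subsection{Related work}

\citet{CCS} introduced regular variation into this subject. They treated heavy traffic with one O/D pair, mainly on parallel links, and gave two-link counterexamples. General networks and light traffic are due to \citet{CCMS}. The strongest heavy traffic result known to us is that of \citet{WMCX}, who use limit games and an asymptotic decomposition; see also \citet{WMX}. Those papers also study a property of individual games called scalability, and the first has an example with one exponential edge shared by all paths. For arbitrary demand patterns in light traffic, \citet{WM} proved convergence when the costs are Lipschitz and strictly positive at $0$. The regularity of the PoA at intermediate demands is studied by \citet{CDS} and \citet{WSW}.

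Theorem~\ref{thm:two} is an asymptotic analogue of the theorem of \citet{Rou} that the worst-case PoA does not depend on the topology; see also \citet{CSS} and \citet{BBMPV}. That theorem builds a new small network for each load. Here the small network must be fixed before the demand tends to its limit, so a different argument is needed. Ours uses the classical decomposition of a vector into sign-compatible elementary vectors \citep{Roc}. The local powers of Section~\ref{sec:char} generalize both Karamata's regularly varying functions and de Haan's class $\Gamma$ \citep[Chapters~1 and~3]{BGT}.

For polynomial costs, \citet{CCMS} obtained sharp rates under their hypothesis on the demands. For Bureau of Public Roads (BPR) costs $a_e+b_ex^{D}$ and arbitrary demands, \citet{WMCX} proved $\PoA=1+o(M^{-D})$ and gave examples with $\PoA=1+\Theta(M^{-D-1})$. We show that the latter order is the worst possible.

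\subsection{Outline of the paper}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} presents the reduction to two links, Section~\ref{sec:char} the characterization and its consequences, and Section~\ref{sec:rate} the rates. The longer proofs are in the appendices.

\section{Model and preliminaries}\label{sec:model}

\subsection{Network model}

A \emph{cost} is a continuous nondecreasing function $c\colon[0,\infty)\to[0,\infty)$. We write $g_c(x)=xc(x)$. A \emph{network} $\net$ consists of a finite directed multigraph with edge set $\edges$, a cost $c_e$ for each edge, and a finite set $\pairs$ of O/D pairs. The pairs have disjoint nonempty sets $\routes^i$ of admissible paths, with union $\routes$. Paths are nonempty and repeat no edge. Only the edge set of a path will matter, so the results hold for general nonatomic congestion games.

A \emph{demand} is a vector $m\in\R_+^{\pairs}$ with $M=\sum_im^i>0$. A feasible \emph{flow} is a vector $\varphi\in\R_+^{\routes}$ with $\sum_{p\in\routes^i}\varphi_p=m^i$ for all $i$. It induces the \emph{loads} $x_e=\sum_{p\ni e}\varphi_p\le M$ and the path costs $\sum_{e\in p}c_e(x_e)$. Its \emph{social cost} is $\sum_eg_e(x_e)$, where $g_e=g_{c_e}$.

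\subsection{Equilibrium and the asymptotic price of anarchy}

A feasible flow is a (Wardrop) \emph{equilibrium} if each pair uses only its cheapest paths. Equilibria are the minimizers of $\sum_e\int_0^{x_e}c_e$, and they all have the same social cost $\Eq(m)$ \citep{BMW}. Let $\Opt(m)$ be the least social cost of a feasible flow. A flow of social cost $0$ is an equilibrium, so $\PoA(m)=\Eq(m)/\Opt(m)$ is defined whenever $\Eq(m)>0$.

Throughout, $\omega\in\{0,\infty\}$ is fixed, with $\omega=0$ for light and $\omega=\infty$ for heavy traffic. We put
\[
\PoA_\omega(\net)=\limsup_{M\to\omega}\PoA(m),
\]
where $m$ ranges over \emph{all} demands. For nonnegative sequences, $a_n\lesssim b_n$ means $a_n=O(b_n)$, $a_n\asymp b_n$ means $a_n\lesssim b_n\lesssim a_n$, and $a_n\sim b_n$ means $a_n/b_n\to1$.

\subsection{Classes of costs}

A cost is \emph{proper} if $c(x)>0$ for all $x>0$ close enough to $\omega$. If every path has an edge with a proper cost, then $0<\Eq(m)\to\omega$ as $M\to\omega$, because some path carries at least $M/|\routes|$.

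For proper $c$, the function $g_c$ is an increasing bijection from $\{g_c>0\}$ onto $(0,\infty)$. We denote its inverse by $\xi_c$. Thus $\xi_c(T)\to\omega$ if and only if $T\to\omega$. We also set $H_c(\tau)=\log\xi_c(\ee^\tau)$. Since $g_c(x)/x$ is nondecreasing,
\begin{equation}\label{eq:lip}
0<H_c(\tau+h)-H_c(\tau)\le h\qquad(h>0).
\end{equation}

A \emph{class} $\costs$ is a nonempty set of proper costs. The \emph{rescalings} of $c$ are the costs $c^{a,b}(x)=a\,c(bx)$ with $a,b>0$. They describe roads of the same type with different lengths and widths. A network is \emph{over $\costs$} if each of its costs is a rescaling of a member of $\costs$. We define
\[
\PoA_\omega(\costs)=\sup\{\PoA_\omega(\net):\net\text{ is a network over }\costs\}\in[1,\infty].
\]

\section{Reduction to two links}\label{sec:two}

Let $\net(c,d)$ be the network with one O/D pair and two parallel links of costs $c$ and $d$.

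\begin{theorem}\label{thm:two}
For every class $\costs$,
\[
\PoA_\omega(\costs)=\sup\bigl\{\PoA_\omega\bigl(\net(c,d^{a,b})\bigr):c,d\in\costs,\ a,b\in\Q_{>0}\bigr\}.
\]
This is also the supremum of $\PoA_\omega(\net)$ over the networks whose costs belong to $\costs$ itself.
\end{theorem}

Thus neither the topology nor the demand pattern can create asymptotic inefficiency beyond that of two links. By the last assertion, allowing rescalings is only a convenience.

The proof, in Appendix~\ref{app:two}, rests on the following lemma. Let $x$ be the load profile of an equilibrium, and let $\tilde x$ be that of any flow feasible for the same demand. Put $\ell_e=c_e(x_e)$, $\delta_e=|\tilde x_e-x_e|$ and
\[
\edges^-=\{e:\ell_e>0,\ \tilde x_e<x_e\},\qquad
\edges^+=\{f:\ell_f>0,\ \tilde x_f>x_f\}.
\]

\begin{lemma}\label{lem:exchange}
There is a constant $N$, depending only on the path sets, such that for all such $x$ and $\tilde x$ one can find numbers $\pi_{ef}\ge0$, for $e\in\edges^-$ and $f\in\edges^+$, with
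\[
\sum_{f}\pi_{ef}=\ell_e\delta_e,\qquad
\sum_{e}\pi_{ef}\le\ell_f\delta_f,\qquad
\pi_{ef}\le N\min(\ell_e,\ell_f)\min(\delta_e,\delta_f).
\]
\end{lemma}

The first two relations express the usual variational inequality. The third says that an edge which loses traffic is charged almost entirely to edges whose cost and change of load are at least of the same order as its own. This is what keeps the scaling factors $a$ and $b$ fixed in the limit.

\begin{remark}
The upper bound in Theorem~\ref{thm:two} holds, with the same proof, if the network also has edges of cost zero, provided that no path consists of such edges only. Paths of cost zero have to be excluded in heavy traffic \citep[Example~6.2]{CCMS}.
\end{remark}

\section{Asymptotically efficient costs}\label{sec:char}

\subsection{Local powers}

A proper cost is \emph{regularly varying} with index $\beta\ge0$ if $c(sx)/c(x)\to s^\beta$ as $x\to\omega$, for all $s>0$. We let the index depend on the load.

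\begin{definition}
A proper cost $c$ is a \emph{local power} if there is a function $r_c\ge1$, defined near $\omega$, such that
\begin{equation}\label{eq:P}
\lim_{x\to\omega}\frac{g_c\bigl(t^{1/r_c(x)}x\bigr)}{g_c(x)}=t\qquad\text{for all }t>0.
\end{equation}
\end{definition}

The \emph{exponent} $r_c$ is unique up to asymptotic equivalence (Lemma~\ref{lem:power}). A regularly varying cost is a local power with $r_c\equiv1+\beta$, and $\ee^x$ is one at $\infty$ with $r_c(x)=1+x$. In general, $x/r_c(x)$ is the change of load that alters $g_c$ by a constant factor. For smooth costs there is a test of von Mises type.

\begin{lemma}\label{lem:smooth}
Let $c$ be proper and $C^2$ near $\omega$, and put $r(x)=1+xc'(x)/c(x)$. Suppose that $xr'(x)/r(x)^2\to0$ as $x\to\omega$ or, equivalently, that $H_c''(\tau)/H_c'(\tau)\to0$ as $\ee^\tau\to\omega$. Then $c$ is a local power with exponent $r$.
\end{lemma}

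\subsection{The characterization}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every class $\costs$, the following are equivalent.
\begin{enumerate}
\item[(a)] In every network over $\costs$, $\PoA(m)\to1$ as $M\to\omega$, uniformly in the demand pattern.
\item[(b)] The same holds in every network of two parallel links over $\costs$.
\item[(c)] All $c,d\in\costs$ satisfy the following conditions, for all sequences $x_n\to\omega$.
\begin{enumerate}
\item[(P)] The cost $c$ is a local power.
\item[(M)] If $y_n\asymp x_n$ and $d(y_n)\asymp c(x_n)$, then $r_d(y_n)\sim r_c(x_n)$.
\item[(S)] If $0\le y_n\le\tilde y_n=o(x_n)$, $d(y_n)\gtrsim c(x_n)$ and $g_d(\tilde y_n)\lesssim g_c(x_n)$, then $\tilde y_n-y_n=o\bigl(x_n/r_c(x_n)\bigr)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The \emph{matching} condition (M) says that two graphs which come within a bounded distance on a log-log plot are asymptotically parallel there. The \emph{separation} condition (S) concerns a link $d$ that carries far less traffic than $c$ and is not much cheaper. The extra traffic that it can take, without a total cost of higher order than that of $c$, must be too small to matter to $c$.

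Theorem~\ref{thm:main}, and the other results of this section that are not proved on the spot, are proved in Appendix~\ref{app:char}. The conditions simplify in two common situations. The first is that of a single delay function, adjusted for the length and width of each road.

\begin{corollary}\label{cor:one}
For a proper cost $c$, we have $\PoA_\omega(\{c\})=1$ if and only if $c$ is a local power.
\end{corollary}

\begin{corollary}\label{cor:doubling}
Suppose that each $c\in\costs$ satisfies $c(2x)=O(c(x))$ as $x\to\omega$. Then $\PoA_\omega(\costs)=1$ if and only if \textup{(P)} and \textup{(M)} hold.
\end{corollary}

\begin{proof}
Assume (P). If $r_c(x_n)\to\infty$ for some $x_n\to\omega$, then \eqref{eq:P} gives $\liminf g_c(2x_n)/g_c(x_n)\ge t$ for every $t$, which is impossible. So $r_c$ is bounded near $\omega$, and (S) follows from $\tilde y_n=o(x_n)$.
\end{proof}

\subsection{Regularly varying costs}

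For $\omega=\infty$, the next statement is the theorem of \citet{WMCX}. For $\omega=0$ it appears to be new.

\begin{corollary}\label{cor:rv}
If all costs of a network $\net$ are regularly varying at $\omega$, then $\PoA_\omega(\net)=1$.
\end{corollary}

\begin{proof}
A cost of index $\beta$ is a local power with exponent $1+\beta$. It satisfies $\log c(x)/\log x\to\beta$, because $c(2x)/c(x)\to2^\beta$ and $c$ is monotone. Hence the hypothesis of (M) forces $c$ and $d$ to have the same index, and Corollary~\ref{cor:doubling} applies.
\end{proof}

Along a given sequence of demands, some edges need no regularity at all. Consider any network, with demands $m_n$ and equilibrium loads $x_{e,n}$, such that $M_n\to\omega$ and $0<\Eq(m_n)\to\omega$. Call an edge $f$ \emph{relevant} if there are an edge $e$ and numbers $y_n$ such that, along some subsequence,
\[
g_e(x_{e,n})\asymp\Eq(m_n),\qquad y_n\asymp x_{e,n},\qquad c_f(y_n)\asymp c_e(x_{e,n}).
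\]

\begin{proposition}\label{prop:relevant}
If every relevant edge has a regularly varying cost, then $\PoA(m_n)\to1$.
\end{proposition}

This contains Theorem~6.2 of \citet{CCMS}. That theorem assumes a regularly varying $\bar c$ for which all limits $\alpha_e=\lim_{x\to\omega}c_e(x)/\bar c(x)\in[0,\infty]$ exist. It also assumes that all $\alpha^i=\min_{p\in\routes^i}\max_{e\in p}\alpha_e$ are finite, and that the pairs with $\alpha^i>0$ have total demand $\gtrsim M_n$. Then every used edge costs $\lesssim\bar c(M_n)$ at equilibrium, and some edge with $\alpha_e>0$ has load $\gtrsim M_n$. Hence $\Eq(m_n)\asymp M_n\bar c(M_n)$, which tends to $\omega$. So $g_e(x_{e,n})\asymp\Eq(m_n)$ forces $x_{e,n}\asymp M_n$ and $c_e(x_{e,n})\asymp\bar c(M_n)$. A relevant edge therefore has $0<\alpha_f<\infty$, and its cost is regularly varying.

\subsection{Beyond regular variation}

A structure on the real field is \emph{o-minimal} if each of its definable subsets of $\R$ is a finite union of points and intervals \citep{vdD}. The real field with the exponential function is o-minimal \citep{Wil}. Every function built from $x$ and real constants by arithmetic operations, real powers, $\exp$, $\log$, $\max$ and $\min$ is definable in it.

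\begin{theorem}\label{thm:tame}
Suppose that the costs of a network $\net$ are proper, and that near $\omega$ they are definable in a common o-minimal expansion of the real exponential field. Then $\PoA_\omega(\net)=1$.
\end{theorem}

For instance, a network may mix the costs $1+x^4$, $x^{\log x}$, $\ee^x$ and $\exp(\ee^x)$ in heavy traffic, or $1$, $\sqrt x$ and $\ee^{-1/x}$ in light traffic. Fast growth alone never causes lasting inefficiency. Oscillation may or may not do so, as the following examples show. In all of them $\omega=\infty$, and the costs are specified only for large loads.

\begin{example}[Regular variation is not necessary]
Let $c(x)=x^{3+\sin\log\log\log x}$. By Lemma~\ref{lem:smooth}, $c$ is a local power with $r_c(x)=1+\log c(x)/\log x+o(1)$. This has no limit, so $c$ is not regularly varying. The same formula holds for the exponent of every regularly varying cost, and it implies (M). By Corollary~\ref{cor:doubling}, the PoA tends to $1$ in every network that mixes $c$ with regularly varying costs.
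\end{example}

\begin{example}[Failure of matching]
Let $c(x)=x^{3+\sin\log\log x}$. This is a local power with $r_c(x)=4+\sin\log\log x+\cos\log\log x$, so $\PoA_\infty(\{c\})=1$. When $\log\log x=2\pi n$, we have $c(x)=x^3$ but $r_c(x)=5$, whereas $x^3$ has exponent $4$. Hence $\PoA_\infty(\{c,x^3\})>1$.
\end{example}

\begin{example}[Failure of separation]
Let $c(x)=\ee^x/x$, so that $\xi_c(\ee^\tau)=\tau$ and $r_c(x)=x$. With $\psi(s)=1/(1+\ee^{-s})$, define $d$ by
\[
\xi_d(\ee^\tau)=Y(\tau)=\log\tau+\sum_{j\ge1}\psi\Bigl(\frac{\tau-\ee^{2j}}{j}\Bigr).
\]
The terms with $\ee^{2j}>2\tau$ have a bounded sum, so $Y(\tau)=O(\log\tau)$. We have $|\psi''|\le\psi'\le\psi$, and the first two derivatives of each single term of the sum are $o(1/\tau)$. Splitting the sum at a large fixed index gives $Y'/Y\to0$ and $Y''/Y'\to0$. So $d$ is increasing for large loads, and it is a local power by Lemma~\ref{lem:smooth}. Condition (M) between $c$ and $d$ is vacuous, since $\xi_d=o(\xi_c)$.

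Now take $x_n=\ee^{2n}$, $\tilde y_n=Y(x_n)$ and $y_n=Y(x_n-n)$. Then $g_d(\tilde y_n)=g_c(x_n)$ and $d(y_n)/c(x_n)=\ee^n/y_n\to\infty$. Yet $\tilde y_n-y_n\ge\psi(0)-\psi(-1)$, while $x_n/r_c(x_n)=1$. Thus (S) fails, and it cannot be dropped from Theorem~\ref{thm:main}.
\end{example}

\section{Rate of convergence}\label{sec:rate}

In this section the costs are nonzero polynomials of degree at most $D$ with nonnegative coefficients. The constant $K$ depends on the network but not on the demand. The upper bounds are proved in Appendix~\ref{app:rate}. For the lower bounds we use Propositions~7.1 and~7.3 of \citet{CCMS}. They show that, for $D\ge2$, the network $\net(x^{D-1},x^D)$ with demand $\mu$ satisfies
\begin{equation}\label{eq:pigou}
\PoA(\mu)-1\asymp\mu^{1/(D-1)}\quad(\mu\to0),\qquad
\PoA(\mu)-1\asymp\mu^{-1/D}\quad(\mu\to\infty).
\end{equation}

\subsection{Light traffic}

\begin{theorem}\label{thm:light}
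If $D\ge2$, then $\PoA(m)\le1+KM^{1/(D-1)}$ for every demand with $M\le1$.
\end{theorem}

The exponent is optimal by \eqref{eq:pigou}. In light traffic, then, the worst rate for arbitrary demands is already attained with one O/D pair.

\subsection{Heavy traffic}

For fixed proportions between the demands, the worst rate is $M^{-1/D}$ \citep[Theorem~7.4]{CCMS}. Arbitrary demand patterns can be much slower.

\begin{theorem}\label{thm:heavy}
Let $D\ge1$, and let $m$ be any demand with $M\ge1$.
\begin{enumerate}
\item[(a)] We have $\PoA(m)\le1+KM^{-1/D^2}$.
\item[(b)] If $c_e(x)=a_e+b_ex^D$ with $b_e>0$ for all $e$, then $\Eq(m)-\Opt(m)\le K$ and $\PoA(m)\le1+KM^{-D-1}$.
\end{enumerate}
\end{theorem}

Both exponents are optimal. For (a) with $D\ge2$, take $\net(x^{D-1},x^D)$ with demand $\mu$. It has $\Opt\asymp\mu^D$, and $\Eq-\Opt\asymp\mu^{D-1/D}$ by \eqref{eq:pigou}. Add a separate O/D pair with one link of cost $1$ and demand $\mu^D$. Then $M\asymp\mu^D$ and $\PoA-1\asymp\mu^{-1/D}\asymp M^{-1/D^2}$. For $D=1$, the network $\net(1,x)$ has $\Eq=M$ and $\Opt=M-1/4$.

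For (b), take $\net(1+x^D,x^D)$ with demand $1$. The equilibrium uses only the second link, whose marginal cost is $D+1>1$, so $\Eq>\Opt$. Adding a separate link of cost $x^D$ with demand $M-1$ gives $\PoA-1\asymp M^{-D-1}$.

\section{Discussion}

Whether selfish routing becomes efficient on all networks is a property of pairs of cost functions, and Theorem~\ref{thm:main} identifies that property. Regular variation is one way to obtain it, and the absence of oscillation is another. The convergence can nevertheless be slow. For general quartic costs the guaranteed heavy traffic rate is only $M^{-1/16}$, against $M^{-5}$ for quartic BPR costs.

The characterization concerns classes of costs. A particular network can be efficient although its costs violate the conditions, for example if it offers no choice of route. Our model also excludes costs that blow up at a finite capacity.

\appendix

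\section{Proofs of the results of Section~\ref{sec:two}}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Consider the linear space
\[
W=\Bigl\{(h,z)\in\R^{\routes}\times\R^{\edges}:\sum_{p\in\routes^i}h_p=0\text{ for all }i,\quad z_e=\sum_{p\ni e}h_p\text{ for all }e\Bigr\}.
\]
Its intersection with each closed orthant is a polyhedral cone, and so has finitely many generators. Fix generators for every orthant. Scale them so that all their nonzero coordinates have absolute value at least $1$, and let $N\ge1$ bound these absolute values.

Let $\varphi$ and $\tilde\varphi$ be the flows inducing $x$ and $\tilde x$. We can write
\[
(\tilde\varphi-\varphi,\tilde x-x)=\sum_jt_j(h^j,z^j),\qquad t_j>0,
\]
with generators from a single orthant. There is no cancellation in this sum. Hence a nonzero coordinate of a term has the sign of the same coordinate of the left side, and $\sum_jt_j|z^j_e|=\delta_e$.

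Let $\ell_p$ be the equilibrium cost of a path $p$, and let $\lambda^i=\min_{p\in\routes^i}\ell_p$. If $p\in\routes^i$ and $h^j_p<0$, then $\varphi_p>0$, so $\ell_p=\lambda^i$. Therefore
\[
\sum_e\ell_ez^j_e=\sum_i\sum_{p\in\routes^i}h^j_p(\ell_p-\lambda^i)\ge0,
\]
that is,
\begin{equation}\label{eq:circuit}
\sum_{e\in\edges^-}\ell_e|z^j_e|\le S_j:=\sum_{f\in\edges^+}\ell_fz^j_f.
\end{equation}
Define
\[
\pi_{ef}=\sum_{j:S_j>0}t_j\,\frac{\ell_e|z^j_e|\;\ell_fz^j_f}{S_j}.
\]
If $S_j=0$, then $z^j$ vanishes on $\edges^-$ by \eqref{eq:circuit}. So summing over $f$ gives $\ell_e\delta_e$. Summing over $e$ gives at most $\ell_f\delta_f$, again by \eqref{eq:circuit}. In a nonzero term we have $|z^j_e|\ge1$ and $z^j_f\ge1$, whence $S_j\ge\max(\ell_e,\ell_f)$. Thus
\[
\pi_{ef}\le\min(\ell_e,\ell_f)\sum_jt_j|z^j_e|z^j_f\le N\min(\ell_e,\ell_f)\min(\delta_e,\delta_f).\qedhere
\]
\end{proof}

The next definition describes, in the limit, one edge that loses traffic and one that gains it.

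\begin{definition}
Let $c$ and $d$ be proper costs. A \emph{transfer from $c$ to $d$} consists of sequences $x_n>\tilde x_n\ge0$, $\tilde y_n>y_n\ge0$ and $0<T_n\to\omega$, with $d(y_n)>0$, such that the following limits exist and are finite:
\begin{align*}
u&=\lim\frac{g_c(x_n)}{T_n},& v&=\lim\frac{g_c(\tilde x_n)}{T_n},& \kappa&=\lim\frac{c(x_n)}{d(y_n)},\\
u'&=\lim\frac{g_d(y_n)}{T_n},& v'&=\lim\frac{g_d(\tilde y_n)}{T_n},& \theta&=\lim\frac{x_n-\tilde x_n}{\tilde y_n-y_n}.
\end{align*}
For $1\le R<\infty$, the transfer is \emph{$R$-bounded} if
\begin{equation}\label{eq:bounded}
u+\kappa\theta u'\le R\,(v+\kappa\theta v').
\end{equation}
\end{definition}

\begin{lemma}\label{lem:extract}
In any network, let $m_n$ be demands with $M_n\to\omega$ and $0<\Eq(m_n)\to\omega$. Let $x_{e,n}$ be equilibrium loads and $\tilde x_{e,n}$ optimal loads. Suppose that $\limsup\PoA(m_n)>R\ge1$. Then there are edges $e,f$ with proper costs such that, along a subsequence,
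\[
(x_n,\tilde x_n,y_n,\tilde y_n,T_n)=(x_{e,n},\tilde x_{e,n},x_{f,n},\tilde x_{f,n},\Eq(m_n))
\]
is a transfer from $c_e$ to $c_f$ that is not $R$-bounded.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange} for each $n$. Pass to a subsequence along which $\PoA(m_n)\to L\in(R,\infty]$, the sets $\edges^\pm$ are constant, and the following limits exist in $[0,\infty]$ (we omit the index $n$):
\begin{gather*}
u_e=\lim\frac{g_e(x_e)}{T},\qquad v_e=\lim\frac{g_e(\tilde x_e)}{T},\qquad
\kappa_{ef}=\lim\frac{\ell_e}{\ell_f},\qquad\theta_{ef}=\lim\frac{\delta_e}{\delta_f},\\
\alpha_{ef}=\lim\frac{\pi_{ef}}{\ell_e\delta_e},\qquad
\beta_{ef}=\lim\frac{\pi_{ef}}{\ell_f\delta_f}.
\end{gather*}
Edges in $\edges^\pm$ have proper costs, because $c_e(M_n)\ge\ell_e>0$ for all $n$. We have $\sum_eu_e=1$ and $\sum_ev_e=1/L$, so
\begin{equation}\label{eq:excess}
\sum_{e\in\edges}(u_e-Rv_e)>0.
\end{equation}
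Also $\sum_f\alpha_{ef}=1$, $\sum_e\beta_{ef}\le1$, and $u_f\le v_f\le Rv_f$ for all $f\notin\edges^-$.

Suppose that $\alpha_{ef}>0$. The last inequality of Lemma~\ref{lem:exchange} gives $\kappa_{ef},\theta_{ef}\le N/\alpha_{ef}$. So the pair $(e,f)$ defines a transfer, and $\beta_{ef}=\alpha_{ef}\kappa_{ef}\theta_{ef}$. If all these transfers were $R$-bounded, we would get
\begin{align*}
\sum_{e\in\edges^-}(u_e-Rv_e)&=\sum_{\alpha_{ef}>0}\alpha_{ef}(u_e-Rv_e)\\
&\le\sum_{\alpha_{ef}>0}\beta_{ef}(Rv_f-u_f)\le\sum_{f\notin\edges^-}(Rv_f-u_f).
\end{align*}
This contradicts \eqref{eq:excess}.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $c$ and $d$ be proper. If $\PoA_\omega(\net(c,d^{a,b}))\le R<\infty$ for all $a,b\in\Q_{>0}$, then every transfer from $c$ to $d$ is $R$-bounded.
\end{lemma}

\begin{proof}
Given a transfer, fix $R'>R$ and rationals $a>\kappa$ and $s>\theta$. We work in $\net(c,d^{a,1/s})$. For large $n$,
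\[
a\,d(y_n)\ge c(x_n)\qquad\text{and}\qquad x_n-\tilde x_n\le s(\tilde y_n-y_n).
\]
If $a\,d(0)>c(x_n)$, put $w_n=0$. Otherwise choose $w_n\in[0,y_n]$ with $a\,d(w_n)=c(x_n)$. In both cases the loads $(x_n,sw_n)$ form an equilibrium for the demand $\mu_n=x_n+sw_n$, and
\[
\Eq(\mu_n)=g_c(x_n)+sw_nc(x_n).
\]
Move $x_n-\tilde x_n$ units to the second link. Its load becomes at most $s(w_n+\tilde y_n-y_n)\le s\tilde y_n$. Hence
\begin{align*}
\Opt(\mu_n)&\le g_c(\tilde x_n)+s(w_n+\tilde y_n-y_n)\,a\,d(\tilde y_n)\\
&\le g_c(\tilde x_n)+sa\,g_d(\tilde y_n)-s(y_n-w_n)c(x_n).
\end{align*}

Next, $\Eq(\mu_n)\le R'\Opt(\mu_n)+o(T_n)$. For $\omega=0$, this holds because $g_c(x_n)$ and $g_d(y_n)$ tend to $0$, so that $\mu_n\to0$. For $\omega=\infty$, it holds because $\Eq-R'\Opt$ is bounded above over all demands, while $T_n\to\infty$. Since $R'\ge1$, we obtain
\[
g_c(x_n)+sy_nc(x_n)\le R'\bigl(g_c(\tilde x_n)+sa\,g_d(\tilde y_n)\bigr)+o(T_n).
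\]
Dividing by $T_n$ gives $u+s\kappa u'\le R'(v+sav')$. Now let $a\downarrow\kappa$, $s\downarrow\theta$ and $R'\downarrow R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $R$ be the supremum over two-link networks. Clearly $R\le\PoA_\omega(\costs)$. For the converse we may assume $R<\infty$. By Lemma~\ref{lem:realize}, all transfers between members of $\costs$ are $R$-bounded. A transfer from $c^{a_1,b_1}$ to $d^{a_2,b_2}$ becomes a transfer from $c$ to $d$ when $x_n,\tilde x_n$ are multiplied by $b_1$ and $y_n,\tilde y_n$ by $b_2$. This multiplies both sides of \eqref{eq:bounded} by $b_1/a_1$. So all transfers between rescalings are $R$-bounded too, and Lemma~\ref{lem:extract} gives $\PoA_\omega(\costs)\le R$.

For the last assertion, write $a=a_1/a_2$ and $b=b_1/b_2$ with positive integers. Join two vertices by $b_1$ paths made of $a_2$ edges of cost $c$, and by $b_2$ paths made of $a_1$ edges of cost $d$, all internally disjoint. To a flow $(x,y)$ of $\net(c,d^{a,b})$ associate the flow that puts $x$ on each path of the first kind and $by$ on each path of the second. This map sends equilibria to equilibria. It multiplies the demand by $b_1$ and the social cost by $a_2b_1$. The new network therefore has $\PoA_\omega$ at least that of $\net(c,d^{a,b})$.
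\end{proof}

\section{Convergence of the price of anarchy}\label{app:char}

We begin with some properties of local powers.

\begin{lemma}\label{lem:power}
Let $c$ be a local power. Let $x_n\to\omega$, $r_n=r_c(x_n)$ and $y_n\ge0$.
\begin{enumerate}
\item[(a)] For $t\in[0,\infty)$, we have $g_c(y_n)/g_c(x_n)\to t$ if and only if $(y_n/x_n)^{r_n}\to t$. In particular, $r_c$ is unique up to asymptotic equivalence.
\item[(b)] If $y_n=o(x_n)$ and $c(y_n)\gtrsim c(x_n)$, then $r_n\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $\Phi_n(t)=g_c(t^{1/r_n}x_n)/g_c(x_n)$ are nondecreasing and converge pointwise to the identity. Hence $\Phi_n(t_n)\to t$ if and only if $t_n\to t$. For uniqueness, take $y_n=\xi_c(2g_c(x_n))$.

(b) Let $c(y_n)\ge\eps c(x_n)$ with $0<\eps<1$, and fix $t\in(0,1)$. For large $n$ we have $t^{1/r_n}x_n\ge tx_n\ge y_n$, so
\[
\eps\le\frac{c(t^{1/r_n}x_n)}{c(x_n)}=(1+o(1))\,t^{1-1/r_n}.
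\]
Thus $\limsup(1-1/r_n)\le\log\eps/\log t$. Let $t\to0$.
\end{proof}

To show that $c$ is a local power with exponent $r\ge1$, it suffices to check that
\begin{equation}\label{eq:PH}
\lim_{x\to\omega}r(x)\bigl[H_c(\tau+s)-H_c(\tau)\bigr]=s\quad\text{for all }s\in\R,\qquad\text{where }\tau=\log g_c(x).
\end{equation}
Indeed, let $0<t'<t<t''$. Then \eqref{eq:PH} gives $\xi_c(t'g_c(x))<t^{1/r(x)}x<\xi_c(t''g_c(x))$ near $\omega$, and applying $g_c$ yields \eqref{eq:P}.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
With $\tau=\log g_c(x)$, we have $H_c'(\tau)=1/r(x)$ and $H_c''(\tau)/H_c'(\tau)=-xr'(x)/r(x)^2$. The hypothesis gives $H_c'(\tau+s)/H_c'(\tau)\to1$, uniformly for bounded $s$. Integrating in $s$ gives \eqref{eq:PH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:two} and its proof, each of (a) and (b) is equivalent to the statement that all transfers between members of $\costs$ are $1$-bounded, that is,
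\begin{equation}\label{eq:one}
u-v\le\kappa\theta\,(v'-u').
\end{equation}
We show in four steps that this statement is equivalent to (c).

\medskip\noindent\emph{Step 1: the conditions imply \eqref{eq:one}.}
Consider a transfer from $c$ to $d$. Since $v'\ge u'$, we may assume $u>v$. Then $g_c(x_n)\asymp T_n$, so $x_n\to\omega$. Put $r_n=r_c(x_n)$. Bernoulli's inequality and Lemma~\ref{lem:power}(a) give
\[
r_n\frac{x_n-\tilde x_n}{x_n}\ge1-\Bigl(\frac{\tilde x_n}{x_n}\Bigr)^{r_n}\longrightarrow1-\frac vu>0.
\]
Consequently,
\begin{equation}\label{eq:gain}
\liminf\frac{r_n(x_n-\tilde x_n)c(x_n)}{T_n}\ge u-v.
\end{equation}
As $\theta$, $\kappa$ and $v'$ are finite, we also have
\[
\tilde y_n-y_n\gtrsim x_n/r_n,\qquad d(\tilde y_n)\ge d(y_n)\gtrsim c(x_n),\qquad\tilde y_nd(\tilde y_n)\lesssim x_nc(x_n).
\]
By (S), no subsequence has $\tilde y_n=o(x_n)$. So $\tilde y_n\gtrsim x_n$, and the last two relations force
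\begin{equation}\label{eq:comparable}
\tilde y_n\asymp x_n,\qquad d(\tilde y_n)\asymp d(y_n)\asymp c(x_n).
\end{equation}

We claim that
\begin{equation}\label{eq:loss}
\limsup\frac{r_n(\tilde y_n-y_n)d(y_n)}{T_n}\le v'-u'.
\end{equation}
If $u'>0$, then $y_n\asymp x_n$ by \eqref{eq:comparable}, and (M) gives $r_d(y_n)\sim r_n$. Then \eqref{eq:loss} follows from
\[
r_d(y_n)\frac{\tilde y_n-y_n}{y_n}\le\Bigl(\frac{\tilde y_n}{y_n}\Bigr)^{r_d(y_n)}-1\longrightarrow\frac{v'}{u'}-1.
\]
If $u'=0$, then $y_n=o(\tilde y_n)$ by \eqref{eq:comparable}. Lemma~\ref{lem:power}(b) gives $r_d(\tilde y_n)\to1$, and so $r_n\to1$ by (M). Then \eqref{eq:loss} follows from $(\tilde y_n-y_n)d(y_n)\le g_d(\tilde y_n)$.

The ratio of the sequence in \eqref{eq:gain} to that in \eqref{eq:loss} tends to $\kappa\theta$. This proves \eqref{eq:one}.

\medskip\noindent\emph{Step 2: comparison of increments.}
From now on, assume \eqref{eq:one} for all transfers between members of $\costs$. Let $c,d\in\costs$, and suppose that
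\begin{equation}\label{eq:close}
\ee^{\tau_n}\to\omega,\qquad\sigma_n=\tau_n+O(1),\qquad H_d(\sigma_n)=H_c(\tau_n)+O(1).
\end{equation}
Fix $h>0$. Put $A_n=H_c(\tau_n+h)-H_c(\tau_n)$ and $B_n=H_d(\sigma_n+h)-H_d(\sigma_n)$. We claim that all limit points of $A_n/B_n$ lie in $[\ee^{-h},\ee^h]$.

By symmetry, it suffices to show that $\rho\ge\ee^{-h}$ whenever $A_n/B_n\to\rho<\infty$ along a subsequence. Set $T_n=\ee^{\tau_n}$ and
\[
x_n=\xi_c(\ee^{\tau_n+h}),\quad\tilde x_n=\xi_c(\ee^{\tau_n}),\quad y_n=\xi_d(\ee^{\sigma_n}),\quad\tilde y_n=\xi_d(\ee^{\sigma_n+h}).
\]
By \eqref{eq:lip} and \eqref{eq:close}, we have $x_n\asymp y_n$ and $c(x_n)\asymp d(y_n)$. Moreover,
\[
\frac{x_n-\tilde x_n}{\tilde y_n-y_n}=\frac{x_n(1-\ee^{-A_n})}{y_n(\ee^{B_n}-1)}\le\frac{x_nA_n}{y_nB_n}.
\]
A further subsequence is therefore a transfer, with $u=\ee^h$, $v=1$, $v'=\ee^hu'>0$ and $\kappa\theta\le\rho u/u'$. Now \eqref{eq:one} gives $\ee^h-1\le\rho\,\ee^h(\ee^h-1)$, as required.

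\medskip\noindent\emph{Step 3: conditions \textup{(P)} and \textup{(M)}.}
We show that \eqref{eq:close} implies
\begin{equation}\label{eq:ratio}
\frac{H_c(\tau_n+s)-H_c(\tau_n)}{H_d(\sigma_n+1)-H_d(\sigma_n)}\longrightarrow s\qquad\text{for all }s\in\R.
\end{equation}
Let $s=j/k$ with integers $j\ne0$ and $k\ge1$. Split the numerator into $|j|$ increments and the denominator into $k$ increments, each over an interval of length $1/k$. By \eqref{eq:lip}, condition \eqref{eq:close} is preserved when constants are added to $\tau_n$ and $\sigma_n$. So Step~2 compares each increment of the numerator with each increment of the denominator. All limit points of the quotient thus lie between $s\ee^{-1/k}$ and $s\ee^{1/k}$. Replacing $(j,k)$ by large multiples proves \eqref{eq:ratio} for rational $s$. Monotonicity in $s$ gives the rest.

For every $c\in\costs$, define $r_c(x)=1/[H_c(\tau+1)-H_c(\tau)]$ with $\tau=\log g_c(x)$. Then $r_c\ge1$ by \eqref{eq:lip}. Taking $d=c$ and $\sigma_n=\tau_n$ in \eqref{eq:ratio} gives \eqref{eq:PH}, and hence (P). Under the hypothesis of (M), the numbers $\tau_n=\log g_c(x_n)$ and $\sigma_n=\log g_d(y_n)$ satisfy \eqref{eq:close}. The case $s=1$ of \eqref{eq:ratio} is then the conclusion of (M).

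\medskip\noindent\emph{Step 4: condition \textup{(S)}.}
Take sequences as in (S), and put $r_n=r_c(x_n)$. Suppose that $\tilde y_n-y_n\gtrsim x_n/r_n$ along a subsequence, and restrict to it. Set
\[
T_n=g_c(x_n),\qquad\tilde x_n=\ee^{-1/r_n}x_n,\qquad w_n=(y_n+\tilde y_n)/2.
\]
Then $x_n-\tilde x_n\le x_n/r_n$, and $g_c(\tilde x_n)/T_n\to1/\ee$ by (P). Along a further subsequence we get two transfers with $u-v=1-1/\ee$. In the first the load of $d$ rises from $y_n$ to $w_n$, and in the second from $w_n$ to $\tilde y_n$.

If $g_d(w_n)/T_n\to0$, then the first transfer has $v'=0$. Otherwise this ratio has a positive limit. Since $w_n=o(x_n)$, we then have $c(x_n)/d(w_n)\to0$, so the second transfer has $\kappa=0$. Either case contradicts \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
We must show that (P) implies (M) and (S) when $d=c$. In (S), Lemma~\ref{lem:power}(b) gives $r_c(x_n)\to1$, and the conclusion follows. In (M), we may pass to a subsequence with $g_c(y_n)/g_c(x_n)\to t\in(0,\infty)$. Let $z_n=\xi_c(2g_c(y_n))$. By Lemma~\ref{lem:power}(a),
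\[
(y_n/x_n)^{r_c(x_n)}\to t,\qquad(z_n/x_n)^{r_c(x_n)}\to2t,\qquad(z_n/y_n)^{r_c(y_n)}\to2.
\]
The first two limits give $(z_n/y_n)^{r_c(x_n)}\to2$. Taking logarithms yields $r_c(x_n)\sim r_c(y_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relevant}]
If the claim fails, Lemma~\ref{lem:extract} gives a transfer from some $c_e$ to some $c_f$ that violates \eqref{eq:one}. It has $u>v$. So $e$ is relevant, and $c_e$ is regularly varying with some index $\beta$. By Lemma~\ref{lem:power}(a), $\tilde x_n/x_n\to(v/u)^{1/(1+\beta)}<1$. As $\theta$, $\kappa$ and $v'$ are finite,
\[
\tilde y_n\gtrsim x_n,\qquad c_f(\tilde y_n)\gtrsim c_e(x_n),\qquad\tilde y_nc_f(\tilde y_n)\lesssim x_nc_e(x_n).
\]
Hence $\tilde y_n\asymp x_n$ and $c_f(\tilde y_n)\asymp c_e(x_n)$, so $f$ is relevant too. But every transfer between regularly varying costs satisfies \eqref{eq:one}, by Corollary~\ref{cor:rv} and Lemma~\ref{lem:realize}.
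\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We use the following standard facts \citep[Chapters~3 and~7]{vdD}. Compositions, inverses and derivatives of definable functions are definable. A definable function on an interval is $C^2$ near each endpoint, and it has a limit in $[-\infty,\infty]$ there. Let $c$ and $d$ be two costs of the network. Limits in $\tau$ are taken as $\ee^\tau\to\omega$.

\medskip\noindent\emph{Condition \textup{(P)}.}
We have $0<H_c'\le1$ and $|H_c|\to\infty$. The function $(\log H_c')'$ has a limit. If this limit were not $0$, then $H_c'$ would be unbounded or would decay exponentially in $|\tau|$. The latter would make $H_c$ bounded, so both are impossible. Thus Lemma~\ref{lem:smooth} applies, with $r_c(x)=1/H_c'(\log g_c(x))$.

Put $X=\exp H_c$ and $Y=\exp H_d$. Both tend to $\omega$. Let $L=\lim Y/X\in[0,\infty]$. The limit of $Y'/X'$ exists, so it equals $L$ by l'H\^opital's rule. For a sequence $x_n\to\omega$, write $\tau_n=\log g_c(x_n)$. Then $X(\tau_n)=x_n$ and $X'(\tau_n)=x_n/r_c(x_n)$.

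\medskip\noindent\emph{Condition \textup{(M)}.}
Here $\sigma_n=\log g_d(y_n)=\tau_n+O(1)$. By \eqref{eq:lip}, $Y(\tau_n)\asymp y_n\asymp X(\tau_n)$. So $0<L<\infty$, and $H_d'/H_c'=(Y'/X')/(Y/X)\to1$. Since $H_d''/H_d'\to0$, we get $H_d'(\sigma_n)\sim H_d'(\tau_n)\sim H_c'(\tau_n)$, as required.

\medskip\noindent\emph{Condition \textup{(S)}.}
The exponent $r_c$ has a limit, and (S) is trivial if this limit is finite. So assume $r_c\to\infty$, that is, $H_c'\to0$. Then $c(x/2)=o(c(x))$, and $c(x)\to\infty$ if $\omega=\infty$. Take sequences as in (S).

If $L>0$, then $\xi_d\ge\eps\xi_c$ near $\omega$ for some $\eps>0$. This gives $d(\eps x)\le c(x)/\eps$ near $\omega$. Hence $d(y_n)\le d(\eps x_n/2)=o(c(x_n))$, contrary to the hypothesis of (S). So $L=0$. Applying l'H\^opital's rule as above to $\sqrt Y/\sqrt X$, we find
\[
Y'=o\bigl(F\sqrt Y\bigr),\qquad\text{where }F=X'/\sqrt X.
\]
Note that $(\log F)'=H_c''/H_c'+H_c'/2\to0$.

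Let $J_n=\{\sigma:y_n<Y(\sigma)<\tilde y_n\}$. By the hypothesis of (S), there is a constant $K$ such that, for large $n$ and all $\sigma\in J_n$,
\[
\sigma\le\tau_n+K,\qquad Y(\sigma)=\frac{\ee^\sigma}{d(Y(\sigma))}\le\frac{\ee^\sigma}{d(y_n)}\le Kx_n\ee^{\sigma-\tau_n}.
\]
Moreover, $\ee^\sigma\to\omega$ uniformly for $\sigma\in J_n$. For $\omega=0$ this follows from the first bound. For $\omega=\infty$ it holds because $d(y_n)\gtrsim c(x_n)\to\infty$ forces $y_n\to\infty$. Since $(\log F)'\to0$, it follows that $F(\sigma)\lesssim F(\tau_n)\ee^{(\tau_n-\sigma)/4}$ uniformly on $J_n$. Therefore
\[
\tilde y_n-y_n=\int_{J_n}Y'(\sigma)\,d\sigma
\le o(1)\,F(\tau_n)\sqrt{x_n}\int_{-\infty}^{\tau_n+K}\ee^{(\sigma-\tau_n)/4}\,d\sigma
=o\bigl(X'(\tau_n)\bigr).
\]
This is (S), and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Speed of convergence}\label{app:rate}

In this appendix, implicit constants depend only on the network. We apply Lemma~\ref{lem:exchange} with an optimal $\tilde x$. Put
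\[
B_e=g_e(\tilde x_e)-g_e(x_e)-g_e'(x_e)(\tilde x_e-x_e).
\]
Then $B_e\ge0$ by convexity. If $c_e$ contains the monomial $x^j$ with $j\ge1$, then $B_e\gtrsim\delta_e^{j+1}$. This follows by integrating $|s^j-x_e^j|\ge|s-x_e|^j$ over $s$ between $x_e$ and $\tilde x_e$.

If $\ell_e=0$, then $x_e=0$ and $g_e'(x_e)=0$. Otherwise $g_e'(x_e)=(1+\eta_e)\ell_e$, where $\eta_e=x_ec_e'(x_e)/\ell_e\in[0,D]$. Hence
\begin{align}
\Eq-\Opt&=\sum_{e\in\edges^-}(1+\eta_e)\ell_e\delta_e-\sum_{f\in\edges^+}(1+\eta_f)\ell_f\delta_f-\sum_{e\in\edges}B_e\notag\\
&\le\sum_{e,f}\pi_{ef}(\eta_e-\eta_f)-\sum_{e\in\edges}B_e\le\sum_{e,f}\Psi_{ef}.\label{eq:pairs}
\end{align}
Here $(e,f)$ ranges over $\edges^-\times\edges^+$, and
\[
\Psi_{ef}=Nw_{ef}\min(\delta_e,\delta_f)-\frac{B_e+B_f}{|\edges|},\qquad
w_{ef}=|\eta_e-\eta_f|\min(\ell_e,\ell_f).
\]
These expressions are symmetric, so we may exchange $e$ and $f$ when estimating them. Maximizing over the value of $\min(\delta_e,\delta_f)$ gives
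\begin{equation}\label{eq:young}
\Psi_{ef}\lesssim w_{ef}^{1+1/j}\qquad\text{if $c_e$ or $c_f$ contains $x^j$ with $j\ge1$.}
\end{equation}
Finally, $\Opt\le\Eq\le(D+1)\Opt$. Indeed, equilibria minimize $\sum_e\int_0^{x_e}c_e$, and $\int_0^xc_e\le g_e(x)\le(D+1)\int_0^xc_e$.

\subsection{Rates in light traffic}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
By \eqref{eq:pairs}, it suffices to show $\Psi_{ef}\lesssim M^{1/(D-1)}\Eq$. Let $k\le l$ be the lowest powers in $c_e$ and $c_f$ respectively. All loads are at most $M\le1$. So $\ell_e\asymp x_e^k$, $x_e^{k+1}\lesssim\Eq$ and $|\eta_e-k|\lesssim x_e$, and likewise for $f$.

If $1\le k<l$, then $w_{ef}\lesssim x_f^l$. By \eqref{eq:young},
\[
\Psi_{ef}\lesssim x_f^{l+l/k}\lesssim M^{l/k-1}\Eq\le M^{1/(D-1)}\Eq.
\]

If $k=l\ge1$, let $z=\max(x_e,x_f)$. Then $w_{ef}\lesssim z^{k+1}$, and \eqref{eq:young} gives $\Psi_{ef}\lesssim z^{k+1}z^{1+1/k}\lesssim M\Eq$.

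If $k=0$, then $w_{ef}\lesssim M$. This holds for $l=0$ because $\eta_e,\eta_f\lesssim M$, and for $l\ge1$ because $\ell_f\lesssim M$. Since $c_e(0)>0$, we also have $\delta_e\le\max(x_e,\tilde x_e)\le\Eq/c_e(0)$. Thus $\Psi_{ef}\le Nw_{ef}\delta_e\lesssim M\Eq$.
\end{proof}

\subsection{Rates in heavy traffic}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
(a) Put $Q=1+\Eq$, and let $k\le l$ be the degrees of $c_e$ and $c_f$ respectively. Then $\ell_e\lesssim(1+x_e)^k$, $(1+x_e)^{k+1}\lesssim Q$ and $|\eta_e-k|\lesssim1/(1+x_e)$, and likewise for $f$.

If $l=0$, then $w_{ef}=0$ and $\Psi_{ef}\le0$. If $k<l$, then $w_{ef}\lesssim\ell_e\lesssim Q^{k/(k+1)}$. By \eqref{eq:young},
\[
\Psi_{ef}\lesssim Q^{\frac{k(l+1)}{(k+1)l}}=Q^{1-\frac{l-k}{(k+1)l}}\le Q^{1-1/D^2}.
\]
If $k=l\ge1$, let $z=\min(x_e,x_f)$. Then $w_{ef}\lesssim(1+z)^{k-1}$, and \eqref{eq:young} gives $\Psi_{ef}\lesssim Q^{1-1/k}\le Q^{1-1/D^2}$.

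Thus $\Eq-\Opt\lesssim Q^{1-1/D^2}$. In every flow some edge carries at least $M/|\routes|$, so $\Opt\gtrsim M\ge1$ and $Q\asymp\Opt$. Hence $\PoA-1\lesssim\Opt^{-1/D^2}\lesssim M^{-1/D^2}$.

(b) Here $\eta_e=D-Da_e/\ell_e$, so $w_{ef}\le D\max(a_e,a_f)$. By \eqref{eq:pairs} and \eqref{eq:young}, $\Eq-\Opt\lesssim1$. Since $\Opt\gtrsim M^{D+1}$, the bound on the PoA follows.
\end{proof}

\end{document}
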